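\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}{\mathsf{Sym}}
\newcommand{\Nsym}{\mathsf{NSym}}
\newcommand{\Qsym}{\mathsf{QSym}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\net}{net}
\DeclareMathOperator{\len}{len}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
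\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Products of immaculate functions]{Positivity and cancellation in the product of two immaculate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Littlewood--Richardson rule of Berg, Bergeron, Saliola, Serrano and Zabrocki expands a product of immaculate functions whose right factor is indexed by a partition. We give a signed rule for arbitrary compositions and turn it into a positive rule on a class much larger than the partitions. We determine exactly when the terms of maximal length are positive. We then prove that the structure constants are $\GapP$-complete, even for unary input. Consequently, a cancellation-free rule for the general product exists if and only if $\UP=\PP$; in particular there is none unless $\NP=\coNP$. The same holds for the dual immaculate basis.
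\end{abstract}

\maketitle

\section{Introduction}

The Littlewood--Richardson rule describes the product of two Schur functions by counting tableaux, and any proposed analogue of the Schur basis invites the search for such a rule. The immaculate functions $\fS_\alpha$ of \cite{BBSSZ1} are an analogue in the algebra $\Nsym$ of non-commutative symmetric functions. They are indexed by compositions, and we are concerned with the integers defined by
\[
\fS_\alpha\fS_\beta=\sum_\gamma C_{\alpha,\beta}^{\gamma}\,\fS_\gamma .
\]

Two cases are understood. If $\beta$ is a partition, Berg, Bergeron, Saliola, Serrano and Zabrocki \cite[Theorem 7.3]{BBSSZ2} proved that $C_{\alpha,\beta}^\gamma$ counts Yamanouchi immaculate tableaux. If $\alpha$ has one part, the left Pieri rule of Bergeron, S\'anchez-Ortega and Zabrocki \cite{BSZ} gives the coefficient explicitly as $0$, $1$ or $-1$. Li \cite{Li} reproved the latter rule with involutions, established a translation invariance for all the coefficients, and noted that no cancellation-free formula was known for a general $\beta$. For the dual basis, Pak and Robichaux \cite{PR} showed that the structure constants have a signed combinatorial interpretation.

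Our aim is to treat arbitrary $\alpha$ and $\beta$, and to decide how far the cancellation can be removed. We find that it can be removed for many compositions which are not partitions, but not for all, unless $\NP=\coNP$. Indeed, every difference of two $\SP$ functions can be written, after a polynomial-time change of input, as a single coefficient $C_{\alpha,\beta}^\gamma$. The idea of ruling out a combinatorial formula in this way follows the work of Ikenmeyer, Pak and Panova \cite{IPP} on characters of the symmetric group.

Sections~\ref{sec:sym} and~\ref{sec:nsym} contain the background. In Section~\ref{sec:rule} we prove a signed rule for all compositions (Theorem~\ref{thm:signed}). In Section~\ref{sec:pos} we extend the tableau rule of \cite{BBSSZ2} to every $\beta$ with $\beta_{i+1}\le\beta_i+1$ (Theorem~\ref{thm:tableaux}), and give a positive rule for a still larger class, in which ascents of any size occur (Theorem~\ref{thm:paired}). There we also classify the products whose terms of maximal length are positive (Theorem~\ref{thm:top}). We do not classify the products that are positive in every length; see Remark~\ref{rem:gap}. In Section~\ref{sec:hard} we prove the completeness theorem (Theorem~\ref{thm:hard}) and deduce that the existence of a general cancellation-free rule is equivalent to $\UP=\PP$ (Corollary~\ref{cor:norule}). Section~\ref{sec:dual} transfers this to the dual immaculate basis (Theorem~\ref{thm:dual}).

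\section{Background on symmetric functions}\label{sec:sym}

\subsection{Schur functions}
We follow \cite{Mac}. In the ring $\sym$ of symmetric functions, $h_n$ and $e_n$ are the complete and elementary functions, with $h_0=1$ and $h_n=0$ for $n<0$. For an integer sequence $\tau$ we put $h_\tau=\prod_i h_{\tau_i}$ and $s_\tau=\det[h_{\tau_i-i+j}]$. The adjoint of multiplication by $f$ under the Hall inner product is $f^\perp$. For a partition $\nu$, the function $h_d^\perp s_\nu$ is the sum of the $s_\lambda$ such that $\nu/\lambda$ is a horizontal strip of size $d$. Being a horizontal strip means that $\nu_1\ge\lambda_1\ge\nu_2\ge\lambda_2\ge\cdots$. The number of semistandard tableaux of shape $\lambda$ and content $\mu$ is $\langle h_\mu,s_\lambda\rangle$.

\subsection{Creation operators}
The Bernstein operators $\B_c=\sum_{i\ge0}(-1)^ih_{c+i}e_i^\perp$ satisfy $\B_cs_\tau=s_{[c,\tau]}$ for every integer sequence $\tau$ \cite[I.5, Example 29]{Mac}. We use the relations
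\begin{equation}\label{eq:relations}
\B_b\B_{b+1}=0,\qquad h_{d+1}^\perp\B_b-\B_bh_{d+1}^\perp=h_d^\perp\B_{b-1}.
\end{equation}
The first holds because the determinant $s_{[b,b+1,\tau]}$ has two equal rows. For the second, the identity $h_n^\perp(h_af)=\sum_{j=0}^n h_{a-j}h_{n-j}^\perp f$ gives $h_n^\perp\B_b=\sum_{j=0}^n\B_{b-j}h_{n-j}^\perp$.

Let $c\ge0$ and let $\lambda$ be a partition. If $c=\lambda_j-j$ for some $j$, then $\B_cs_\lambda=0$ and we say that $c*\lambda$ is undefined. Otherwise, let $p$ be the number of $j$ with $\lambda_j-j>c$. Reordering the rows of the determinant gives
\begin{equation}\label{eq:insert}
\B_cs_\lambda=(-1)^ps_{c*\lambda},\qquad
c*\lambda=[\lambda_1-1,\dots,\lambda_p-1,\;c+p,\;\lambda_{p+1},\lambda_{p+2},\dots].
\end{equation}
We call $p$ the \emph{height} of this insertion. The partition $c*\lambda$ has size $c+|\lambda|$ and first part $\max(c,\lambda_1-1)$. If $\lambda$ is nonempty, then $c*\lambda$ has exactly one more row than $\lambda$.

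\section{The immaculate basis}\label{sec:nsym}

\subsection{Immaculate functions}
A \emph{composition} is a finite list of positive integers; $|\alpha|$ is its sum and $\ell(\alpha)$ its length. The algebra $\Nsym$ is freely generated by non-commuting elements $H_1,H_2,\dots$. With $H_0=1$ and $H_n=0$ for $n<0$, the \emph{immaculate function} of a composition $\beta$ of length $m$ is
\begin{equation}\label{eq:def}
\fS_\beta=\sum_{\sigma\in S_m}\sgn(\sigma)\,H_{\beta_1+\sigma_1-1}\cdots H_{\beta_m+\sigma_m-m}.
\end{equation}
These functions form a basis of $\Nsym$. The right Pieri rule \cite[Theorem 3.5]{BBSSZ1} states that $\fS_\alpha H_n=\sum\fS_\gamma$, summed over the compositions $\gamma$ of $|\alpha|+n$ with $\gamma\supseteq\alpha$ and $\ell(\gamma)\le\ell(\alpha)+1$. Here $\gamma\supseteq\alpha$ means that $\gamma_i\ge\alpha_i$ for all $i\le\ell(\alpha)$.

It follows that $C_{\alpha,\beta}^\gamma=0$ unless $\gamma\supseteq\alpha$. For such a triple we always write
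\[
l=\ell(\alpha),\qquad m=\ell(\beta),\qquad k=\ell(\gamma)-l,
\]
\[
\mu_r=\gamma_r-\alpha_r\quad(1\le r\le l),\qquad d_r=\gamma_{l+r}-1\quad(1\le r\le k).
\]

\subsection{Skew immaculate tableaux}
An \emph{immaculate tableau} of shape $\gamma/\alpha$ fills the cells of $\gamma$ outside $\alpha$ with positive integers, weakly increasing along rows and strictly increasing down the first column. Note that the first column meets only the rows $l+1,\dots,l+k$. The \emph{content} lists the multiplicities of $1,2,\dots$. The \emph{reading word} takes the rows from top to bottom, each from right to left.

Sorting the tableaux with entries at most $m$ by their first column, we find that their generating function by content is
\begin{equation}\label{eq:gf}
F_{\gamma/\alpha}(z_1,\dots,z_m)=h_\mu(z_1,\dots,z_m)\sum_{1\le i_1<\dots<i_k\le m}\ \prod_{r=1}^k z_{i_r}h_{d_r}(z_{i_r},\dots,z_m).
\end{equation}
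By repeated use of the right Pieri rule, $[z^\tau]F_{\gamma/\alpha}$ is the coefficient of $\fS_\gamma$ in $\fS_\alpha H_{\tau_1}\cdots H_{\tau_m}$. For $c\in\ZZ^m$ define
\[
\Lambda_c(F)=\sum_{\sigma\in S_m}\sgn(\sigma)\,[z_1^{c_1+\sigma_1-1}\cdots z_m^{c_m+\sigma_m-m}]F
=[z^c]\Bigl(F\prod_{i<j}(1-z_j/z_i)\Bigr),
\]
the two expressions being equal by the Vandermonde identity. Then \eqref{eq:def} gives
\begin{equation}\label{eq:start}
C_{\alpha,\beta}^\gamma=\Lambda_\beta(F_{\gamma/\alpha}).
\end{equation}
This alternating sum is also the starting point of \cite{BBSSZ2} and \cite{Li}.

\section{The product of two arbitrary immaculate functions}\label{sec:rule}

We evaluate \eqref{eq:start} with the ordinary Bernstein operators. Their non-commutative versions are the main tool of \cite{BSZ}, and a row-by-row operator construction of $F_{\gamma/\emptyset}$ is due to Grinberg \cite{Gr}. The advantage of working in $\sym$ is the straightening law \eqref{eq:insert}.

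\subsection{A signed formula for the structure coefficients}

\begin{Definition}\label{def:chain}
A \emph{$\beta$-chain of shape $\gamma/\alpha$} consists of a subset $S=\{i_1<\dots<i_k\}$ of $\{1,\dots,m\}$, partitions $\lambda^0,\lambda^1,\dots,\lambda^m$ with $\lambda^m=\emptyset$, and a semistandard tableau of shape $\lambda^0$ and content $\mu$. Put $c_i=\beta_i-1$ for $i\in S$ and $c_i=\beta_i$ otherwise. We require for $1\le i\le m$ that
\begin{enumerate}
\item $\nu^i=c_i*\lambda^i$ is defined;
\item $\nu^i/\lambda^{i-1}$ is a horizontal strip, of size $d_r$ if $i=i_r$ and of size $0$ if $i\notin S$.
\end{enumerate}
We write $p_i$ for the height of $c_i*\lambda^i$. The \emph{sign} of the chain is $(-1)^{p_1+\dots+p_m}$.
\end{Definition}

\begin{Theorem}\label{thm:signed}
For all compositions $\alpha$, $\beta$ and $\gamma\supseteq\alpha$, the coefficient $C_{\alpha,\beta}^\gamma$ is the sum of the signs of the $\beta$-chains of shape $\gamma/\alpha$.
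\end{Theorem}

\begin{Example}\label{ex:24}
For $\alpha=[2]$ and $\beta=[2,4]$ there are seven chains.
\[
\begin{array}{c|ccccccc}
S&\{1,2\}&\{1,2\}&\{1,2\}&\{1,2\}&\{1\}&\{1\}&\{2\}\\
\lambda^1&\emptyset&\emptyset&[1]&[3]&[4]&[4]&\emptyset\\
\lambda^0&\emptyset&[1]&[1]&[2]&[3]&[2]&[2]\\ \hline
\gamma&224&314&323&431&53&44&44\\
\text{sign}&+&+&+&-&-&-&+
\end{array}
\]
Thus $\fS_2\fS_{24}=\fS_{224}+\fS_{314}+\fS_{323}-\fS_{431}-\fS_{53}$, in agreement with \cite[Example 2.5]{Li}.
\end{Example}

\subsection{The details}

\begin{Lemma}\label{lem:operator}
For $c\in\ZZ^m$ and $f_1,\dots,f_m\in\sym$,
\[
\Lambda_c\Bigl(\prod_{i=1}^mf_i(z_i,\dots,z_m)\Bigr)
=\bigl\langle1,\ f_1^\perp\B_{c_1}f_2^\perp\B_{c_2}\cdots f_m^\perp\B_{c_m}(1)\bigr\rangle .
\]
\end{Lemma}

\begin{proof}
The adjoint of $\B_b$ is $\B_b^*=\sum_i(-1)^ie_ih_{b+i}^\perp$. Since $f(z_1,\dots,z_m)=\sum_nz_1^n(h_n^\perp f)(z_2,\dots,z_m)$, we have
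\[
(\B_b^*f)(z_2,\dots,z_m)=[z_1^b]\Bigl(f(z_1,\dots,z_m)\prod_{j>1}(1-z_j/z_1)\Bigr).
\]
For $m=1$ this is the lemma. For $m>1$ it shows that neither side changes if we discard $z_1$, $c_1$ and $f_1$, and replace $f_2$ by $f_2\cdot\B_{c_1}^*f_1$. Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Substitute \eqref{eq:gf} into \eqref{eq:start}. In the summand indexed by $S=\{i_1<\dots<i_k\}$, the factor $\prod_r z_{i_r}$ changes $\Lambda_\beta$ into $\Lambda_c$. By Lemma~\ref{lem:operator},
\begin{equation}\label{eq:opformula}
C_{\alpha,\beta}^\gamma=\sum_{|S|=k}\bigl\langle h_\mu,\ O_1\cdots O_m(1)\bigr\rangle,
\qquad
O_i=\begin{cases}h_{d_r}^\perp\B_{\beta_i-1}&\text{if }i=i_r,\\ \B_{\beta_i}&\text{if }i\notin S.\end{cases}
\end{equation}
Apply the operators one at a time in the Schur basis, using \eqref{eq:insert}. The summand indexed by $S$ becomes the signed number of chains with that set $S$.
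\end{proof}

\section{Positive Littlewood--Richardson rules}\label{sec:pos}

Throughout this section we put $\kappa_i=\beta_i-i$.

\subsection{Positive formulas for the whole product}
Suppose first that $\beta_{i+1}\le\beta_i+1$ for all $i$, so that $\kappa$ is weakly decreasing. A \emph{run} is a maximal interval of indices on which $\kappa$ is constant. An index is \emph{forced} unless it is the first index of a run of odd length.

\begin{Theorem}\label{thm:tableaux}
Suppose that $\beta_{i+1}\le\beta_i+1$ for all $i$. Then $C_{\alpha,\beta}^\gamma$ is the number of immaculate tableaux of shape $\gamma/\alpha$ and content $\beta$ such that
\begin{enumerate}
\item[(Y)] in the reading word, the $n$-th occurrence of $j$ precedes the $n$-th occurrence of $j+1$ whenever both exist;
\item[(F)] every forced index occurs in the first column.
\end{enumerate}
\end{Theorem}

If $\beta$ is a partition, then no index is forced and (Y) is the Yamanouchi condition. This case is \cite[Theorem 7.3]{BBSSZ2}.

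\begin{Example}
For $\beta=[2,3]$ both indices are forced. The tableaux
\ytableausetup{smalltableaux,centertableaux}
\[
\begin{ytableau}*(gray)\\1&1\\2&2&2\end{ytableau}\qquad
\begin{ytableau}*(gray)&1\\1\\2&2&2\end{ytableau}\qquad
\begin{ytableau}*(gray)&1\\1&2\\2&2\end{ytableau}
\]
give $\fS_1\fS_{23}=\fS_{123}+\fS_{213}+\fS_{222}$.
\end{Example}

Theorem~\ref{thm:tableaux} will be deduced from a more general rule.

\begin{Definition}
A \emph{pairing} of a composition $\beta$ is a collection of disjoint pairs $\{i,i+1\}$ with $\beta_{i+1}=\beta_i+1$. It is \emph{admissible} if, for every unpaired $i$ and every $j>i$, we have $\kappa_j\le\kappa_i$, with strict inequality when $j$ is also unpaired.
\end{Definition}

\begin{Theorem}\label{thm:paired}
Suppose that $\beta$ has an admissible pairing. Then $C_{\alpha,\beta}^\gamma$ is the number of $\beta$-chains of shape $\gamma/\alpha$ for which $S$ contains all the paired indices. In particular, $\fS_\alpha\fS_\beta$ has nonnegative coefficients for every $\alpha$.
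\end{Theorem}

\begin{Example}
The theorem applies to $[b_1,b_1+1,\dots,b_n,b_n+1,\lambda]$ for arbitrary positive integers $b_1,\dots,b_n$ and any partition $\lambda$. For instance,
\[
\fS_1\fS_{124}=\fS_{1124}+\fS_{2231}+\fS_{224}+\fS_{233}.
\]
The chains giving the last three terms have $p_1=p_2=1$.
\end{Example}

\subsection{The terms of maximal length}
Every term $\fS_\gamma$ of $\fS_\alpha\fS_\beta$ has $\ell(\gamma)\le\ell(\alpha)+\ell(\beta)$. When equality holds we call $C_{\alpha,\beta}^\gamma$ a \emph{top coefficient}. Its chains have $S=\{1,\dots,m\}$.

\begin{Definition}
Cut $\{1,\dots,m\}$ into intervals, called \emph{blocks}, from left to right: a block that starts at $a$ continues for as long as $\beta_i\ge\beta_a$ and $\kappa_i\le\kappa_a$. We say that $\beta$ is \emph{balanced} if, whenever $a$ starts a block of odd length, $\kappa_j\le\kappa_a$ for all $j>a$.
\end{Definition}

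\begin{Theorem}\label{thm:top}
Let $\alpha$ be any nonempty composition. If $\beta$ is balanced, then each top coefficient $C_{\alpha,\beta}^\gamma$ is the number of $\beta$-chains of shape $\gamma/\alpha$. If $\beta$ is not balanced, then some top coefficient of $\fS_\alpha\fS_\beta$ equals $-1$.
\end{Theorem}

\begin{Example}
With bars separating the blocks, $[2,2\mid7,8,9\mid3]$ is balanced and $[2\mid4]$ is not. The latter accounts for the term $-\fS_{431}$ of Example~\ref{ex:24}.
\end{Example}

\begin{Remark}\label{rem:gap}
For the whole product to be positive, it is thus sufficient that $\beta$ have an admissible pairing, and necessary that $\beta$ be balanced. The second condition is not sufficient: $[1,1,1,4]$ is a single block, but $\fS_{2222}$ has coefficient $-1$ in $\fS_1\fS_{1114}$. We do not know an exact criterion.
\end{Remark}

\subsection{The details}
The following lemma controls the signs. Part (a) is a counterpart of the observation of Cook and Nagel \cite{CN} that punctures of even side length do not affect the sign of a lozenge tiling.

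\begin{Lemma}\label{lem:heights}
The heights of any $\beta$-chain have the following properties.
\begin{enumerate}
\item[(a)] If $c_a\le c_{a+j}\le c_a+j$ for $0\le j<n$, then $p_a=p_{a+1}=\dots=p_{a+n-1}$.
\item[(b)] If $c_j-j\le c_a-a$ for all $j>a$, then $p_a=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Put $b=c_a$ and $p=p_a$. We show by induction on $j$, for $1\le j\le n$, that $p_{a+j-1}=p$ and
\begin{equation}\label{eq:gap}
\lambda^{a+j-1}_p\ge b+p+j,\qquad \lambda^{a+j-1}_{p+1}\le b+p .
\end{equation}
(If $p=0$, statements about row $p$ are to be ignored.) For $j=1$ this is the definition of the height. Assume it for some $j<n$ and put $\nu=\nu^{a+j}$. As $\nu/\lambda^{a+j-1}$ is a horizontal strip, $\nu_p\ge b+p+j$ and $\nu_{p+2}\le b+p$. So the strictly decreasing function $q\mapsto\nu_{q+1}-q$ exceeds $b+j$ at $q=p-1$ and is less than $b$ at $q=p+1$. By \eqref{eq:insert}, its value at $q=p_{a+j}$ is $c_{a+j}$, which lies between $b$ and $b+j$. Hence $p_{a+j}=p$. Now \eqref{eq:insert} gives $\lambda^{a+j}_p=\nu_p+1$ and $\lambda^{a+j}_{p+1}=\nu_{p+2}$, which proves \eqref{eq:gap} for $j+1$.

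(b) This is clear for $a=m$. We have $\lambda^{m-1}_1\le c_m$, and $\lambda^{i-1}_1\le\nu^i_1=\max(c_i,\lambda^i_1-1)$ for all $i$. For $a<m$, descending induction therefore gives
\[
\lambda^a_1-(a+1)\le\max_{j>a}(c_j-j)\le c_a-a .
\]
Thus $\lambda_1^a-1\le c_a$, and $p_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paired}]
Take a pair $\{i,i+1\}$, put $b=\beta_i$, and group the summands of \eqref{eq:opformula} according to $S\setminus\{i,i+1\}$. Within a group, the number $|S\cap\{i,i+1\}|$ and all the operators other than $O_i$ and $O_{i+1}$ are constant. If that number is $0$, then $O_iO_{i+1}=\B_b\B_{b+1}=0$. If it is $1$, the group has two members. By \eqref{eq:relations}, their operators $O_iO_{i+1}$ add up, for a suitable $d$, to
\[
h_d^\perp\B_{b-1}\B_{b+1}+\B_bh_d^\perp\B_b
=h_{d+1}^\perp\B_b\B_{b+1}-\B_b\B_{b+1}h_{d+1}^\perp=0 .
\]
Since the pairs are disjoint, we may treat them one after another, and so restrict \eqref{eq:opformula} to the sets $S$ that contain all paired indices.

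Consider a chain with such a set $S$. The two heights in a pair are equal by Lemma~\ref{lem:heights}(a). If $i$ is unpaired and $j>i$, then admissibility gives $c_j-j\le\kappa_i-1\le c_i-i$, whether $j$ is paired or not. Hence $p_i=0$ by Lemma~\ref{lem:heights}(b), and the chain has sign $+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tableaux}]
Pair off the forced indices of each run consecutively. This pairing is admissible, so $C_{\alpha,\beta}^\gamma$ counts the chains in which $S$ contains all forced indices. Fix such a set $S$ of size $k$. An index $j$ which does not start a run is forced, so for all $i<j$ we have
\begin{equation}\label{eq:forced}
c_j-j\le\kappa_i-1\le c_i-i.
\end{equation}
By Lemma~\ref{lem:heights}(b) all heights vanish. Condition (1) of Definition~\ref{def:chain} may therefore be replaced by the condition that $\nu^i=[c_i,\lambda^i]$ be a partition.

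Let $T$ be an immaculate tableau of shape $\gamma/\alpha$ and content $\beta$ with first column $S$. Let $N_j(r)$ be the number of entries $j$ in its first $r$ rows, and put $\rho(j)=l+|S\cap\{1,\dots,j\}|$. The entry $j$ occurs only in the first $\rho(j)$ rows. Define
\[
\eta^r=[N_1(r),\dots,N_m(r)],\qquad
\lambda^i=[N_{i+1}(\rho(i)),\dots,N_m(\rho(i))],\qquad \nu^i=[c_i,\lambda^i].
\]
Then $\eta^0=0$ and $\eta^l=\lambda^0$, and $\eta^r-\eta^{r-1}$ is the content of row $r$. If $i\notin S$, then $\nu^i=\lambda^{i-1}$. If $i\in S$, then $\nu^i-\lambda^{i-1}$ lists the multiplicities of $i,\dots,m$ in row $\rho(i)$ with its first cell removed. Conversely, vectors $\eta^0,\dots,\eta^l,\lambda^0,\dots,\lambda^m$ satisfying these equalities, and whose differences are nonnegative with sums $\mu_r$ and $d_r$, come from exactly one such $T$.

View a semistandard tableau as a sequence of horizontal strips $\eta^r/\eta^{r-1}$. The vectors above form a chain exactly when $\eta^r_{j+1}\le\eta^{r-1}_j$ for $1\le r\le l$ and $\nu^i_{j+1}\le\lambda^{i-1}_j$ for $i\in S$, for all $j$. Indeed, these inequalities complete the interlacing conditions, and they imply successively that $\lambda^0,\nu^1,\lambda^1,\dots$ are partitions. In terms of $T$ they say that
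\begin{equation}\label{eq:lattice}
N_{j+1}(r)\le N_j(r-1)\qquad\text{for }1\le j<m,\ 1\le r\le\rho(j).
\end{equation}

It remains to compare this with (Y). As rows are read from right to left, (Y) says that $\min(N_{j+1}(r),\beta_j)\le N_j(r-1)$ for all $j<m$ and all $r\ge1$. For $r>\rho(j)$ this is automatic, since $N_j(r-1)=\beta_j$. Let $r\le\rho(j)$. If $j\in S$, then $N_j(r-1)<\beta_j$. If $j\notin S$, then $N_{j+1}(r)\le c_{j+1}\le\beta_j$, by \eqref{eq:forced} and because an entry $j+1$ of the first column lies below row $\rho(j)$. In both cases the condition is equivalent to the inequality in \eqref{eq:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Here $c_i=\beta_i-1$ for all $i$. By Lemma~\ref{lem:heights}(a) the heights are constant on each block. If $\beta$ is balanced, they vanish on the odd blocks by Lemma~\ref{lem:heights}(b), so every chain has sign $+1$.

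Now suppose that $\beta$ is not balanced, and consider the top coefficients with $\mu_2=\dots=\mu_l=0$. In their chains $\lambda^0$ has at most one row. If $\lambda^{i-1}$ has at most one row, then $\nu^i$ has at most two, so $\lambda^i$ has at most one. Thus $\lambda^i=[x_i]$, where $x_0=\mu_1$ and $\gamma_{l+i}=\beta_i+x_i-x_{i-1}$. In particular each such $\gamma$ has at most one chain, and it suffices to construct a negative chain of this form. By \eqref{eq:insert}, the conditions on the $x_i$ are that $x_m=0$ and that for each $i$ either
\[
x_i\le x_{i-1}<\beta_i\quad(\text{height }0)\qquad\text{or}\qquad \beta_i\le x_{i-1}<x_i\quad(\text{height }1).
\]

Choose $a<v$ such that $a$ starts an odd block and $\kappa_v>\kappa_a$, first taking $v$ minimal and then $a$ maximal. Then $\kappa_i\le\kappa_a$ for $a\le i<v$. Hence $v$ starts a block, and by the maximality of $a$ the blocks starting strictly between $a$ and $v$ are even. So $v-a$ is odd. Put $x_i=0$ for $i\ge v$ and $x_{i-1}=\kappa_a+i$ for $a\le i\le v$. The steps $i\ge v$ are valid of height $0$, the steps $a\le i<v$ are valid of height $1$, and $x_{a-1}=\beta_a$.

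We continue to the left one block at a time. Suppose that $w$ starts a block, that $1<w\le a$, and that $x_{w-1}\in\{\beta_w-1,\beta_w\}$. Let the preceding block start at $u$. Since it does not contain $w$, there are two cases.
\begin{itemize}
\item If $\beta_w<\beta_u$, put $x_{i-1}=\beta_u-1$ for $u\le i<w$. These steps are valid of height $0$.
\item If $\kappa_w>\kappa_u$, put $x_{i-1}=\kappa_u+i$ for $u\le i<w$. These steps are valid of height $1$, because $\kappa_i\le\kappa_u$ and $\kappa_u+w-1<\beta_w-1$. Their number is even by the minimality of $v$.
\end{itemize}
In both cases $x_{u-1}\in\{\beta_u-1,\beta_u\}$, so the construction can be repeated. The resulting chain has sign $(-1)^{v-a}=-1$.
\end{proof}

\section{The complexity of the immaculate Littlewood--Richardson coefficients}\label{sec:hard}

We now ask whether the cancellation in Theorem~\ref{thm:signed} can be removed for all $\beta$. Compositions are written in unary, so that the size of a triple is its number of cells. This convention admits rules that count tableaux, and it gives the strongest form of the negative results.

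\subsection{Completeness and its consequences}
A function is in $\SP$ if it counts objects of polynomial size that can be recognized in polynomial time. The class $\GapP$ consists of the differences of two such functions. The classes $\PP$ and $\CP$ consist of the languages $\{w:g(w)>0\}$ and $\{w:g(w)=0\}$, respectively, with $g\in\GapP$; see \cite{FFK}. A language is in $\UP$ if its indicator function is in $\SP$. We have $\UP\subseteq\NP$ and $\NP\cup\coNP\subseteq\PP$.

By Theorem~\ref{thm:signed}, the function $C\colon(\alpha,\beta,\gamma)\mapsto C_{\alpha,\beta}^\gamma$ is in $\GapP$. It is complete for this class in the following strong sense.

\begin{Theorem}\label{thm:hard}
For every $g\in\GapP$ there is a polynomial-time map $w\mapsto(\alpha,\beta,\gamma)$ such that
\[
g(w)=C_{\alpha,\beta}^\gamma .
\]
Moreover, one can take $\alpha=[1^m]$, $\ell(\beta)=m$ and $\ell(\gamma)=2m$ for some $m$. In particular, deciding whether $C_{\alpha,\beta}^\gamma=0$ is $\CP$-complete, and deciding whether $C_{\alpha,\beta}^\gamma>0$ is $\PP$-complete, under many-one reductions.
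\end{Theorem}

\begin{Definition}
A \emph{cancellation-free rule} assigns to every triple $(\alpha,\beta,\gamma)$ a set of signed objects, all of the same sign, whose signs add up to $C_{\alpha,\beta}^\gamma$. The objects must have polynomial size, and membership and sign must be computable in polynomial time.
\end{Definition}

On their respective domains, the rules of \cite{BBSSZ2}, \cite{BSZ} and Section~\ref{sec:pos} are of this kind.

\begin{Corollary}\label{cor:norule}
The following statements are equivalent.
\begin{enumerate}
\item There is a cancellation-free rule for the product of two immaculate functions.
\item The function $|C|$ is in $\SP$.
\item $\UP=\PP$.
\end{enumerate}
In particular, all three are false unless $\NP=\coNP$.
\end{Corollary}

Thus a complexity hypothesis is unavoidable here: to disprove (1) is exactly to separate $\UP$ from $\PP$. Given Theorem~\ref{thm:hard}, the proof is a closure argument of the kind developed by Ogiwara and Hemachandra \cite{OH}.

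\begin{proof}
Clearly (1) implies (2). Assume (2). By Theorem~\ref{thm:hard}, $|g|\in\SP$ for every $g\in\GapP$. Let $\chi$ be the indicator function of $\{w:g(w)>0\}$. The function $u=|g|-|g-1|+1=2\chi$ is in $\GapP$, so $u=|u|$ is in $\SP$. Counting unordered pairs of distinct objects shows that $\binom u2=\chi$ is in $\SP$. This proves (3).

Assume (3). The language of tuples $(\alpha,\beta,\gamma,\epsilon,n)$ with $\epsilon=\pm1$ and $1\le n\le\epsilon C_{\alpha,\beta}^\gamma$, where $n$ is written in binary, is in $\PP=\UP$. Each of its members therefore has a unique certificate. Take as objects the pairs $(\epsilon,n)$ together with their certificates, with sign $\epsilon$. They have polynomial size because $C\in\GapP$, and they give (1).

Finally, (3) implies $\coNP\subseteq\NP$, and hence $\NP=\coNP$.
\end{proof}

\subsection{The details}
We first show that top coefficients include the coefficients of a large family of determinants. That family contains products of certain binomials. Their coefficients count subgraphs with signs, and these counts can encode any $\GapP$ function.

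\begin{Definition}
A \emph{flagged determinant} of order $M$ in the variables $t_1,\dots,t_n$ is a polynomial
\[
\Delta=\det\bigl[h_{j-q_i}(t_1,\dots,t_{f_i})\bigr]_{1\le i,j\le M},
\]
specified by integers $1\le q_i\le M$ and $0\le f_i\le n$.
\end{Definition}

Flagged Schur polynomials are given by determinants of this shape \cite{Wa}. Here, however, no monotonicity is imposed on $q$ or $f$, and the coefficients can have both signs. Row $i$ lists the coefficients of $x,\dots,x^M$ in $x^{q_i}A_{f_i}(x)$, where $A_f(x)=\prod_{r\le f}(1-t_rx)^{-1}$.

\begin{Lemma}\label{lem:realize}
Given a flagged determinant $\Delta$, a monomial $t^e$ and a sign $\epsilon$, one can construct, in time polynomial in $M+n+|e|$, compositions $\alpha=[1^m]$, $\beta$ and $\gamma$ with $\ell(\beta)=m$, $\ell(\gamma)=2m$ and $C_{\alpha,\beta}^\gamma=\epsilon\,[t^e]\Delta$.
\end{Lemma}

\begin{proof}
We first reduce to the case where the order and the number of variables are equal, $f_i=i$ for all $i$, and $\epsilon=1$. For each row $i$, insert a new variable into the list of variables after $t_1,\dots,t_{f_i}$ and before $t_{f_i+1},\dots,t_n$. Let row $i$ use all variables up to and including its own new one. Add two more new variables at the very end. There are now $m=M+n+2$ variables. We give the new ones exponent $0$, which amounts to setting them equal to zero, so the coefficient is unchanged.

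There are $n+2$ variables at which the flag of no row ends. For each of them in turn append a row whose flag ends there, with $q=M+1,\dots,m$ respectively, and extend the matrix to $m$ columns. The appended rows vanish in the first $M$ columns and are unitriangular in the others, so the determinant is unchanged. Sorting the rows makes $f_i=i$, at the cost of a known sign. Exchanging $q_{m-1}$ and $q_m$ reverses the sign of the coefficient, because it swaps the last two rows once the new variables are zero. We can therefore absorb both the known sign and $\epsilon$.

In the reduced case, with variables $t_1,\dots,t_m$, put
\[
\alpha=[1^m],\qquad\beta_i=m+1+i-q_i,\qquad\gamma=[(m+1)^m,e_1+1,\dots,e_m+1].
\]
Let $y=(y_1,\dots,y_m)$ be further variables. By \eqref{eq:gf}, $F_{\gamma/\alpha}/(z_1\cdots z_m)$ is the coefficient of $(y_1\cdots y_m)^mt^e$ in
\[
\prod_{i=1}^m\Bigl(\prod_{r=1}^m\frac1{1-y_rz_i}\prod_{r=1}^i\frac1{1-t_rz_i}\Bigr)
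=\prod_{i=1}^m\sum_{a\ge0}h_a(y,t_1,\dots,t_i)z_i^a .
\]
So by \eqref{eq:start}, $C_{\alpha,\beta}^\gamma$ is the coefficient of the same monomial in the determinant with entries
\[
h_{m+j-q_i}(y,t_1,\dots,t_i)=\sum_{a=1}^{2m}h_{a-q_i}(t_1,\dots,t_i)\,h_{m+j-a}(y).
\]
The Cauchy--Binet formula writes this determinant as a sum over the $m$-subsets $K$ of $\{1,\dots,2m\}$. The term of $K$ is homogeneous in $y$ of degree $m^2+\binom{m+1}2-\sum_{a\in K}a$. This equals $m^2$ only for $K=\{1,\dots,m\}$, whose term is
\[
\Delta\cdot s_{[m^m]}(y_1,\dots,y_m)=\Delta\cdot(y_1\cdots y_m)^m .
\]
Hence $C_{\alpha,\beta}^\gamma=[t^e]\Delta$.
\end{proof}

\begin{Lemma}\label{lem:binomial}
For $1\le a<b$, the binomial
\[
t_b^{\,b-a}-(-1)^{b-a}t_at_{a+1}\cdots t_{b-1}
\]
is a flagged determinant of order $b-a+1$. A product of flagged determinants of orders $M$ and $M'$ is a flagged determinant of order $M+M'$.
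\end{Lemma}

\begin{proof}
Put $d=b-a$ and take the $d+1$ rows
\[
xA_{a-1},\quad x^2A_{b-1},\ \dots,\ x^dA_{b-1},\quad xA_b .
\]
Dividing all of these series by $A_{b-1}$ is a unitriangular column operation. It produces the rows
\[
x\prod_{r=a}^{b-1}(1-t_rx),\quad x^2,\ \dots,\ x^d,\quad\frac{x}{1-t_bx}.
\]
The middle rows are rows of the identity matrix, so the determinant is
\[
\det\begin{bmatrix}1&(-1)^dt_a\cdots t_{b-1}\\1&t_b^{\,d}\end{bmatrix}.
\]
For a product, list the rows of the second determinant after those of the first, with each of their $q_i$ increased by $M$. The resulting matrix is block triangular.
\end{proof}

\begin{Definition}
A \emph{network} is a finite directed multigraph whose vertices are distinct integers and whose edges $a\to b$ satisfy $a<b$, together with integer functions $\phi$ and $\psi$ on the vertices. The \emph{length} of $a\to b$ is $b-a$. For a set $J$ of edges, $\net_J(v)$ is the indegree minus the outdegree of $v$ in $J$, and $\len_J(v)$ is the total length of the edges of $J$ entering $v$. The \emph{value} of the network is $\sum(-1)^{|J|}$, summed over the sets $J$ with $\net_J=\phi$ and $\len_J=\psi$. All numbers are written in unary.
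\end{Definition}

\begin{Lemma}\label{lem:network}
From a network one can construct in polynomial time a flagged determinant $\Delta$ and a Laurent monomial $t^e$ such that $[t^e]\Delta$ is the value of the network.
\end{Lemma}

\begin{proof}
After translating the vertices, and then doubling them and $\psi$, we may assume that they are positive and even. By Lemma~\ref{lem:binomial},
\[
\Delta=\prod_{a\to b}\bigl(t_b^{\,b-a}-t_a\cdots t_{b-1}\bigr)
\]
is a flagged determinant of polynomial order. Put $\pi_v=t_1\cdots t_{v-1}$, so that $t_a\cdots t_{b-1}=\pi_b/\pi_a$. Then
\[
\Delta=\Bigl(\prod_{a\to b}t_b^{\,b-a}\Bigr)\sum_J(-1)^{|J|}\prod_v\pi_v^{\net_J(v)}\,t_v^{-\len_J(v)} .
\]
The last variables of the monomials $\pi_v$ and $t_v$ are $t_{v-1}$ and $t_v$. Since the vertices are even, these are all distinct, so the monomials are multiplicatively independent. We may therefore take $t^e=\prod_{a\to b}t_b^{\,b-a}\prod_v\pi_v^{\phi(v)}t_v^{-\psi(v)}$.
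\end{proof}

An \emph{exact cover} for subsets $X_1,\dots,X_p$ of $\{1,\dots,n\}$ is a set $I$ of indices such that the $X_s$ with $s\in I$ partition $\{1,\dots,n\}$.

\begin{Lemma}\label{lem:cover}
Given subsets $X_1,\dots,X_p$ of $\{1,\dots,n\}$, each with at least two elements, one can construct in polynomial time a network of value $\sum_I(-1)^{p-|I|}$, where $I$ runs over the exact covers.
\end{Lemma}

\begin{proof}
Put $n_s=|X_s|$ and $K=n^2+1$. The vertices are the elements $1,\dots,n$ and the integers
\[
v_s=K(np+s),\qquad u_s=\sum_{x\in X_s}x-(n_s-1)v_s\qquad(1\le s\le p),\qquad\omega=v_p+1 .
\]
They have polynomial size, and they are distinct. Indeed, $u_s<0$ and $v_s>n$. Also, $0<\sum_{x\in X_s}x<K$, so $u_s$ determines $(n_s-1)(np+s)$. This number determines $n_s$ and then $s$, because $0<(n_s-1)s<np$.

For each $s$ we take the edges $x\to v_s$ for $x\in X_s$, the edges $u_s\to v_s$ and $u_s\to\omega$, and $n_s-1$ parallel edges $v_s\to\omega$. We prescribe
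\[
\phi(x)=\phi(u_s)=-1,\quad\phi(v_s)=1,\qquad\psi(x)=\psi(u_s)=0,\quad\psi(v_s)=v_s-u_s .
\]
Every set $J$ of edges satisfies $\sum_v\net_J(v)=0$ and $\sum_v\len_J(v)=\sum_vv\cdot\net_J(v)$. We choose $\phi(\omega)$ and $\psi(\omega)$ so that $\phi$ and $\psi$ satisfy the same two equations. The conditions at $\omega$ then follow from the others.

By the choice of $u_s$ we have $v_s-u_s=\sum_{x\in X_s}(v_s-x)$. As lengths are positive, the edges of $J$ entering $v_s$ must be either $u_s\to v_s$ alone, or precisely the edges $x\to v_s$ with $x\in X_s$. The values of $\phi$ at $u_s$ and $v_s$ now determine the rest. In the first case $J$ contains no other edge belonging to $s$. In the second it contains $u_s\to\omega$ and all the edges $v_s\to\omega$, which makes $2n_s$ edges belonging to $s$.

Let $I$ be the set of $s$ for which the second case holds. Then $|J|\equiv p-|I|\pmod2$. The remaining conditions $\net_J(x)=-1$ say exactly that $I$ is an exact cover.
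\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Write $g=g_0-g_1$ with $g_0,g_1\in\SP$. Apply the parsimonious Cook--Levin construction \cite[Chapters 2 and 17]{AB} to the verifier of pairs consisting of a bit $\xi_1$ and an object counted by $g_{\xi_1}(w)$. It gives, in polynomial time, a formula in conjunctive normal form with at most three literals per clause, such that each accepted pair extends to exactly one satisfying assignment and no other pair extends to any. Thus
\[
g(w)=\sum_{\xi\text{ satisfying}}(-1)^{\xi_1}.
\]
We may assume that the clauses are nonempty and that every variable occurs in one of them.

We pass to exact covers in a standard way, keeping track of parity. The ground set consists of the variables $V$, the clauses $Q$, two elements $(V,Q,0)$ and $(V,Q,1)$ whenever $V$ occurs in $Q$, and two further elements $o$ and $o'$. The subsets are the following.
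\begin{itemize}
\item For each $V$ and each $a\in\{0,1\}$, the set consisting of $V$ and all the elements $(V,Q,a)$. If $V$ is the first variable and $a=0$, we add $o$ and $o'$ to it.
\item For each $Q$ and each assignment $\eta$ of its variables that satisfies it, the set consisting of $Q$ and the elements $(V,Q,1-\eta_V)$.
\item The set $\{o,o'\}$.
\end{itemize}
Each has at least two elements. An exact cover selects one value for each variable and one satisfying assignment for each clause, and the elements $(V,Q,a)$ force these to agree. So exact covers correspond bijectively to satisfying assignments $\xi$. The cover corresponding to $\xi$ has $N+\xi_1$ members, where $N$ is the total number of variables and clauses.

By Lemmas~\ref{lem:cover} and~\ref{lem:network}, we obtain in polynomial time an identity $g(w)=\epsilon\,[t^e]\Delta$, where $\epsilon=(-1)^{p-N}$ and $p$ is the number of subsets. If $e$ has no negative entry, Lemma~\ref{lem:realize} finishes the proof. Otherwise $g(w)=0$, and we output $([1,1],[1,2],[2,1,1,1])$. Its coefficient is zero, since $\fS_{11}\fS_{12}=\fS_{1112}$ by Theorem~\ref{thm:tableaux}.
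\end{proof}

\section{The product of dual immaculate functions}\label{sec:dual}

The algebra $\Qsym$ of quasi-symmetric functions is dual to $\Nsym$ under the pairing $\langle H_{\tau_1}\cdots H_{\tau_n},F\rangle=[z^\tau]F$. Let $\{\fS_\delta^*\}$ be the basis dual to the immaculate basis, and write
\[
\fS^*_\delta\,\fS^*_\zeta=\sum_\theta D_{\delta,\zeta}^\theta\,\fS^*_\theta .
\]
The function $D$ is in $\GapP$ by \cite[Theorem 1.3]{PR}. We prove the matching lower bound.

\begin{Theorem}\label{thm:dual}
For every $g\in\GapP$ there is a polynomial-time map $w\mapsto(\delta,\zeta,\theta)$ with $g(w)=D_{\delta,\zeta}^\theta$. Hence the product of dual immaculate functions has a cancellation-free rule if and only if $\UP=\PP$.
\end{Theorem}

The proof rests on the fact that every top coefficient is also a structure constant of the dual basis.

\begin{Proposition}\label{prop:dual}
Let $\gamma\supseteq\alpha$, with $\ell(\gamma)=l+m$ and $|\gamma|=|\alpha|+|\beta|$, and put $N=|\mu|$. Then $C_{\alpha,\beta}^\gamma=D_{\delta,\zeta}^\theta$, where
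\begin{align*}
\delta&=[(N+1)^l,\gamma_{l+1},\dots,\gamma_{l+m}],\\
\zeta&=[\mu_1+1,\dots,\mu_l+1,1^m],\\
\theta&=[(N+2)^l,\beta_1+1,\dots,\beta_m+1].
\end{align*}
\end{Proposition}

\begin{proof}
All three compositions have length $n=l+m$, and we work in the variables $z_1,\dots,z_n$. By the right Pieri rule and \eqref{eq:gf},
\[
\fS_\delta^*=F_{\delta/\emptyset}=\prod_{i=1}^nz_ih_{\delta_i-1}(z_i,\dots,z_n),
\]
and similarly for $\zeta$. By \eqref{eq:def} we have $D_{\delta,\zeta}^\theta=\Lambda_\theta(\fS^*_\delta\fS^*_\zeta)$. Lemma~\ref{lem:operator} then gives
\[
D_{\delta,\zeta}^\theta=\bigl\langle1,\ (h_{\mu_1}^\perp h_N^\perp\B_N)\cdots(h_{\mu_l}^\perp h_N^\perp\B_N)\,G\bigr\rangle,
\qquad G=h_{d_1}^\perp\B_{\beta_1-1}\cdots h_{d_m}^\perp\B_{\beta_m-1}(1).
\]
The function $G$ is homogeneous of degree $N$. If $|\lambda|\le N$, then $[N,\lambda]$ is a partition with $N$ columns, and removing a horizontal strip of size $N$ from it leaves $\lambda$. So $h_N^\perp\B_N$ is the identity in degrees at most $N$. Therefore $D_{\delta,\zeta}^\theta=\langle h_\mu,G\rangle$, which equals $C_{\alpha,\beta}^\gamma$ by \eqref{eq:opformula}.
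\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
The triples produced by Theorem~\ref{thm:hard} satisfy $\gamma\supseteq\alpha$ and $\ell(\gamma)=l+m$. We may assume that $|\gamma|=|\alpha|+|\beta|$, since any other triple can be replaced by $([1,1],[1,2],[2,1,1,1])$. Proposition~\ref{prop:dual} now gives the first assertion. The proof of Corollary~\ref{cor:norule} uses only this property and membership in $\GapP$, so it gives the second.
\end{proof}

\end{document}
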